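\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\m{\mathfrak m}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[Mutants and joins]{Equivariant cohomology of mutants\\
  and the join of a torus with a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Franz and Puppe found compact manifolds with torus actions, called mutants,
  whose equivariant cohomology has no torsion and yet fails to be free.
  We give a short proof of their theorem, with integer coefficients and
  including the version for $2$-tori. Each mutant contains the join of the
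  torus with a sphere, and the complement is the product of a sphere with the
  standard representation. The exact sequence of this pair splits and yields
  the module structure. The argument extends to tori of any rank $>2$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a torus $T$ acts smoothly on a compact manifold $X$ without
boundary. The cohomology $H_T^*(X)$ of the Borel construction $ET\times_TX$ is
a module over the polynomial ring $R=H^*(BT)$. With rational coefficients, it
is torsion-free exactly if it embeds into the equivariant cohomology of the
fixed point set. If it is even free, then the image of this embedding is
described by the Chang--Skjelbred Lemma~\cite{CS}. For orientable $X$ and tori
of rank at most~$2$ the two conditions are equivalent~\cite{Allday}. This led
to the following problem, recorded in~\cite{FP}.

\begin{question}[Allday]
  If $T$ has rank at least $3$, can $H_T^*(X;\Q)$ be torsion-free over $R$
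  without being free?
\end{question}

Franz and Puppe showed that it can. Out of each Hopf bundle
$S^{2r-1}\to S^r$ they built a ``mutant'' $Z_r$ with an action of
$T=(S^1)^{r+1}$, and a real version $Z_r^\R$ with an action of
$G=\{\pm1\}^{r+1}$. In the statement of their result, $R$ is the cohomology
ring of the respective classifying space, $\m\subset R$ is the augmentation
ideal, and $[q]$ raises degrees by~$q$.

\begin{theorem}[Franz--Puppe {\cite[Sec.~4--6]{FP}}]\label{main}
  Let $r\in\{1,2,4,8\}$. The mutants $Z_r$ and $Z_r^\R$ are compact orientable
  manifolds of dimensions $3r+1$ and $2r$ with smooth actions.
  For $r>1$ there are isomorphisms of graded $R$-modules
  \begin{align}
    \label{main-T}
    H_T^*(Z_r;\Z) &\cong R\oplus\m[r-1]\oplus R[2r+2]\oplus R[3r+1],\\
    \label{main-G}
    H_G^*(Z_r^\R;\F_2) &\cong R\oplus\m[r-1]\oplus R[r+1]\oplus R[2r],
  \end{align}
  and these modules are torsion-free and not free. For $r=1$ one gets instead
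  the free modules $R\oplus R[2]^2\oplus R[4]$ and $R\oplus R[1]^2\oplus R[2]$.
\end{theorem}

The proof of \eqref{main-T} in~\cite{FP} first determines $H_*(Z_r)$ as a
module over $H_*(T)$ by means of three long exact sequences. It then relates
the $E_2$-term of the Leray--Serre spectral sequence to the Koszul complex,
excludes higher differentials by the Localisation Theorem and solves an
extension problem. For \eqref{main-G} it uses minimal Hirsch--Brown models and
Poincar\'e duality.

Later approaches aim at more general results and need their own machinery.
Franz's big polygon spaces~\cite{Fbig}, which include $Z_2$ but neither $Z_4$
nor $Z_8$, are treated by Morse--Bott theory and equivariant duality.
Puppe~\cite{Puppe} studies their analogues for $2$-tori with the help of a
Mayer--Vietoris theorem. The quotient criterion for syzygies~\cite{Fquot}
rests on the homological algebra of the Atiyah--Bredon sequence. It is applied
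to generalised mutants in~\cite{FLM}, with real coefficients, and a version
for $2$-tori is applied to a $4$-dimensional example in~\cite{Chaves}. There
is also a formula for the equivariant cohomology of any locally standard
action in terms of the faces of the orbit space. Extending work of Yu,
Wei~\cite{Wei} derives it from the spectral sequence of a homotopy colimit.

The aim of this note is to prove Theorem~\ref{main} with nothing beyond
excision, the exact sequences of a pair and of Mayer--Vietoris, and the Thom
and K\"unneth isomorphisms. The proof comes from a decomposition
\begin{equation}\label{decomposition}
  Z_r=(T*S^{r-1})\;\sqcup\;(S^{r-1}\times\C^{r+1})
\end{equation}
into a closed and an open invariant subset. The join contributes the first
two summands of \eqref{main-T}, and its complement the last two.

Several ingredients are known. The description of mutants by quadratic
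equations was suggested by G\'omez Guti\'errez and L\'opez de Medrano
(cf.~\cite{GL} and the acknowledgements in~\cite{Fbig}). It was established by
Franz~\cite{Fbig} for $r=2$ and by Franz, L\'opez de Medrano and
Malik~\cite{FLM} in general. Our equations are a variant of theirs, and we
check smoothness as they do. The suspension $T*S^0$ is the standard singular
space with torsion-free, non-free equivariant cohomology, see the introduction
of~\cite{FP}. A comparison of degrees like the one in
Section~\ref{sec-splitting} settles the extension problem
in~\cite[Sec.~5]{FP}. What is new, to our knowledge, is the
decomposition~\eqref{decomposition} and its use in place of the other steps.

We define $Z_r$ by equations in Section~\ref{sec-decomposition} and
prove~\eqref{main-T} in Section~\ref{sec-splitting}. These two sections alone
answer Allday's question. Section~\ref{sec-real} deals with $2$-tori, and
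Section~\ref{sec-identify} verifies that our manifolds are those of~\cite{FP}.
None of the results on mutants quoted above is assumed. As a by-product,
Section~\ref{sec-rank} gives effective actions of tori of every rank $>2$
whose equivariant cohomology has the same shape as~\eqref{main-T}.

\section{A decomposition of the mutants}\label{sec-decomposition}

Let $\K$ be the real numbers, the complex numbers, the quaternions or the
octonions, and identify it with the Euclidean space $\R^r$. The torus
$T=(S^1)^{r+1}$ acts coordinatewise on $\C^{r+1}$ and trivially on $\K$.
Consider the invariant map
\begin{equation}
  \mu\colon\C^{r+1}\to\R^r,\qquad
  \mu(z_0,\dots,z_r)=\bigl(|z_1|^2-|z_0|^2,\dots,|z_r|^2-|z_0|^2\bigr),
\end{equation}
and set
\begin{equation}\label{def-Z}
  Z_r=\bigl\{\,(z,a,b)\in\C^{r+1}\times\K\times\K \bigm|
    \mu(z)=ab,\ \ |z|^2+|a|^2+|b|^2=1\,\bigr\}.
\end{equation}
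The equation $\mu(z)=ab$ is homogeneous. We may therefore regard $Z_r$ as the
space of its non-zero solutions up to positive scalars, and we write $[z:a:b]$
for the point determined by such a solution.

The map $(z,a,b)\mapsto\mu(z)-ab$ is a submersion at each non-zero solution.
Indeed, if $a\ne0$, then the derivative with respect to $b$ is onto, and vice
versa. If $a=b=0$, then $|z_0|=\dots=|z_r|\ne0$, so that the derivative of
$\mu$ is onto. Hence the non-zero solutions form a smooth cone with trivial
normal bundle, and this cone meets the unit sphere transversally. Thus $Z_r$
is a compact orientable smooth $T$-manifold of dimension $3r+1$.

Let $A\subset Z_r$ be the closed subset where $a=0$. There the equation says
that all $|z_i|$ are equal, so $A$ is the image of
\begin{equation}
  T\times D^r\to Z_r,\qquad
  (g,b)\mapsto\Bigl(\sqrt{\tfrac{1-|b|^2}{r+1}}\;g,\,0,\,b\Bigr).
\end{equation}
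This map collapses $T\times\{b\}$ for each $b\in S^{r-1}$ and makes no other
identifications. In other words, $A$ is a join,
\begin{equation}\label{closed-part}
  A\cong T*S^{r-1}.
\end{equation}
Outside $A$ we can rescale so that $|a|=1$, and then solve uniquely for $b$.
Hence $(a,z)\mapsto[z:a:a^{-1}\mu(z)]$ is a homeomorphism
\begin{equation}\label{open-part}
  S^{r-1}\times\C^{r+1}\cong Z_r\setminus A.
\end{equation}
Both \eqref{closed-part} and \eqref{open-part} are equivariant for the trivial
action on $S^{r-1}$.

\section{Splitting the exact sequence}\label{sec-splitting}

Coefficients are in $k$, which may be $\Z$ or any field. Then
$R=k[t_0,\dots,t_r]$ with $|t_i|=2$, and $\m=(t_0,\dots,t_r)$. We assume $r>1$
until the last paragraph of the proof.

We start with the join. The open sets $\{b\ne0\}$ and $\{z\ne0\}$ cover $A$.
They deformation retract equivariantly onto $S^{r-1}$ and $T$, and their
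intersection onto $T\times S^{r-1}$. The Mayer--Vietoris sequence therefore
involves the map
\begin{equation}
  \underbrace{R\oplus R[r-1]}_{H_T^*(S^{r-1})}\;\oplus
  \underbrace{k}_{H_T^*(T)}
  \longrightarrow\underbrace{k\oplus k[r-1]}_{H_T^*(T\times S^{r-1})},
  \qquad (f,h,c)\mapsto(\bar f-c,\bar h),
\end{equation}
where the bar denotes reduction modulo $\m$. This map is onto, so that
$H_T^*(A)$ is its kernel,
\begin{equation}\label{HT-A}
  H_T^*(A)\cong R\oplus\m[r-1].
\end{equation}
Write $m_i\in\m[r-1]$ for the element corresponding to $t_i$. The usual
presentation of $\m$ shows that $H_T^*(A)$ is generated by $1,m_0,\dots,m_r$,
subject only to the relations
\begin{equation}\label{relations}
  t_im_j=t_jm_i.
\end{equation}
The $m_i$ have degree $r+1$, and the relations have degree $r+3$.

Next, the Thom isomorphism applied to \eqref{open-part} gives
\begin{equation}\label{HT-rel}
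  H_T^*(Z_r,A)\cong H^*(S^{r-1})\otimes R[2r+2]=R[2r+2]\oplus R[3r+1].
\end{equation}
In detail, in any bounded range of degrees we may replace $ET$ by the compact
manifold $E=(S^{2N+1})^{r+1}$ with $N$ large. The cohomology of a pair of
compact, locally contractible Hausdorff spaces is the compactly supported
cohomology of their difference, cf.~\cite[Sec.~6.6, 6.9]{Spanier}. Here the
difference is $S^{r-1}\times(E\times_T\C^{r+1})$, a complex vector bundle of
rank $r+1$ over $S^{r-1}\times E/T$.

Now consider the exact sequence of $R$-modules
\begin{equation}\label{les}
  \cdots\longrightarrow H_T^*(Z_r,A)\longrightarrow H_T^*(Z_r)
  \stackrel\rho\longrightarrow H_T^*(A)
  \stackrel\delta\longrightarrow H_T^{*+1}(Z_r,A)\longrightarrow\cdots.
\end{equation}
By \eqref{HT-rel}, the restriction map $\rho$ is surjective in degrees
$\le2r$ and injective in degrees $\le2r+1$. Since $r+1\le2r$, the $m_i$ lift
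to $H_T^*(Z_r)$. Since $r+3\le2r+1$, the lifts again
satisfy~\eqref{relations}. So $\rho$ has an $R$-linear section, and
\begin{equation}
  H_T^*(Z_r)\cong H_T^*(A)\oplus H_T^*(Z_r,A)
  \cong R\oplus\m[r-1]\oplus R[2r+2]\oplus R[3r+1].
\end{equation}
This proves \eqref{main-T}. The module is torsion-free because it embeds into
a free one. It is not free because its rank is $4$, whereas its reduction
modulo $\m$ is $k^{r+4}$.

Finally, let $r=1$. Substituting $a=u+v$ and $b=u-v$ turns the equation
$\mu(z)=ab$ into $|z_0|^2+u^2=|z_1|^2+v^2$. Rescaling both sides to $1$, we
see that $Z_1=S^2\times S^2$, with each circle factor rotating one sphere.
The Thom and K\"unneth isomorphisms give
$H_T^*(Z_1)\cong R\oplus R[2]^2\oplus R[4]$.

\section{The case of \texorpdfstring{$2$}{2}-tori}\label{sec-real}

Define $Z_r^\R$ by \eqref{def-Z} with $z\in\R^{r+1}$. With $\R^{r+1}$ and $G$
in place of $\C^{r+1}$ and $T$, Section~\ref{sec-decomposition} shows that
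$Z_r^\R$ is a compact orientable smooth $G$-manifold of dimension $2r$. It
contains $A\cong G*S^{r-1}$ with complement $S^{r-1}\times\R^{r+1}$. We now
take $k=\F_2$, so that $R=\F_2[t_0,\dots,t_r]$ with $|t_i|=1$ and every real
vector bundle has a Thom class.

For $r=1$ the substitution made above gives $Z_1^\R=S^1\times S^1$, with each
factor of $G$ reflecting one circle. The equivariant cohomology is
$R\oplus R[1]^2\oplus R[2]$.

Let $r>1$. The derivations of \eqref{HT-A} and \eqref{HT-rel} now yield
\begin{equation}
  H_G^*(A)\cong R\oplus\m[r-1],\qquad
  H_G^*(Z_r^\R,A)\cong R[r+1]\oplus R[2r].
\end{equation}
The $m_i$ have degree $r$, and $H_G^{r+1}(Z_r^\R,A)$ is spanned by the
generator $\tau$ of $R[r+1]$. This time degrees alone do not split the
sequence~\eqref{les}, but the linear independence of the elements
$t_i\tau$ does.

First, $\delta m_i=c_i\tau$ with $c_i\in\F_2$. The
relations~\eqref{relations} give $c_jt_i\tau=c_it_j\tau$, whence all $c_i$
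vanish. Since also $\delta1=0$, we have $\delta=0$. Thus $\rho$ is onto, and
$H_G^*(Z_r^\R,A)$ is a submodule of $H_G^*(Z_r^\R)$, namely the kernel
of~$\rho$.

Second, choose lifts $u_i$ of the $m_i$. Then $t_iu_j-t_ju_i=c_{ij}\tau$ with
$c_{ij}\in\F_2$. For $i\ne j$ there is a third index $l$ because $r>1$, and
\begin{multline}
  (c_{ij}t_l+c_{jl}t_i+c_{li}t_j)\,\tau\\
  =t_l(t_iu_j-t_ju_i)+t_i(t_ju_l-t_lu_j)+t_j(t_lu_i-t_iu_l)=0.
\end{multline}
Hence $c_{ij}=0$. So $\rho$ again has an $R$-linear section, which
proves~\eqref{main-G}.

\section{Recovering the Hopf bundles}\label{sec-identify}

It remains to compare \eqref{def-Z} with the original definition. Let
$P=\R_{\ge0}^{r+1}\cup\{\infty\}$, a subset of the one-point compactification
of $\C^{r+1}$. Its boundary $\partial P$ is an $r$-sphere, which we take as
the base of the Hopf bundle $p\colon S^{2r-1}\to\partial P$. The mutant
of~\cite[Sec.~4]{FP} is the quotient of $D^{2r}\times T$ by the
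identifications
\begin{equation}\label{identifications}
  (y,g)\sim(y,g')\quad
  \text{if $y\in S^{2r-1}$ and $g^{-1}g'$ fixes $p(y)$.}
\end{equation}
A homeomorphism with an intersection of quadrics was found in~\cite{FLM}.
For our equations one can be written down directly.

Given $w\in\K=\R^r$ and $s\ge0$, there is exactly one point
$x=x(w,s)\in\R_{\ge0}^{r+1}$ such that $\mu(x)=w$ and $\min_ix_i^2=s$. Setting
$w_0=0$, it is given by
\begin{equation}
  x_i^2=s+w_i-\min(w_0,\dots,w_r).
\end{equation}
In particular, $w\mapsto x(w,0)$ identifies $\K\cup\{\infty\}$ with
$\partial P$. We write the Hopf map on the unit sphere of $\K^2$ as
$(a,b)\mapsto a\bar b^{-1}=ab/|b|^2$. Then $p(a,b)=x(ab,0)/|b|$ for $b\ne0$,
and $p(a,0)=\infty$. In both cases $p(a,b)$ has the same isotropy group as
$x(ab,0)$.

Consider the continuous equivariant map
\begin{equation}
  D^{2r}\times T\to Z_r,\qquad
  (a,b,g)\mapsto\bigl[\,g\cdot x(ab,\,1-|a|^2-|b|^2):a:b\,\bigr].
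\end{equation}
Every point of $Z_r$ has a unique representative $(z,a,b)$ satisfying
$\min_i|z_i|^2+|a|^2+|b|^2=1$, and for this representative
$(|z_0|,\dots,|z_r|)=x(ab,1-|a|^2-|b|^2)$. The map is therefore onto. It
identifies $(a,b,g)$ with $(a',b',g')$ exactly if $(a,b)=(a',b')$ and
$g^{-1}g'$ fixes $x(ab,1-|a|^2-|b|^2)$. The isotropy group of the latter point
is trivial in the interior of $D^{2r}$ and equal to that of $p(a,b)$ on the
boundary. These are the identifications~\eqref{identifications}. By
compactness we get an equivariant homeomorphism from the mutant onto $Z_r$.

Replacing $T$ by $G$ identifies the real mutant of~\cite[Sec.~6]{FP} with
$Z_r^\R$. This completes the proof of Theorem~\ref{main}.

\begin{remark}
  The decomposition \eqref{decomposition} can also be read off
  from~\eqref{identifications}, for any identification of $\partial P$ with
  the base of the Hopf bundle. Let $D\subset D^{2r}$ be the cone over the
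  fibre $p^{-1}(\infty)$. The part of the mutant lying over $D$ is
  $T*S^{r-1}$. Because $p$ is trivial over
  $\partial P\setminus\{\infty\}=\partial\R_{\ge0}^{r+1}$, we have
  \begin{equation}
    D^{2r}\setminus D
    \cong S^{r-1}\times\partial\R_{\ge0}^{r+1}\times[0,\infty)
    \cong S^{r-1}\times\R_{\ge0}^{r+1},
  \end{equation}
  where the last map comes from $(x,s)\mapsto x+(s,\dots,s)$. This respects
  isotropy groups, so the rest of the mutant is $S^{r-1}\times\C^{r+1}$.
\end{remark}

\section{Tori of arbitrary rank}\label{sec-rank}

As observed in~\cite{FP}, trivially acting circle factors turn $Z_2$ into an
answer to Allday's question for every rank $>2$. Our proof gives more, since
it uses very little about the multiplication of $\K$.

Let $r\ge2$ be arbitrary. Choose a bilinear map
$\beta\colon\R^n\times\R^n\to\R^r$ such that $\beta(a,\cdot)$ and
$\beta(\cdot,b)$ are onto for all non-zero $a$ and $b$. Note that $n\ge r$.

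Such maps exist for $n=2^{r-1}$ by the classical construction of Clifford
matrices. Start with the $1\times1$ matrix $E_1=1$, and pass repeatedly from a
list of matrices $E_i$ to the list formed by the
$\bigl[\begin{smallmatrix}E_i&0\\0&-E_i\end{smallmatrix}\bigr]$ and
$\bigl[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr]$. This produces
anticommuting matrices $E_1,\dots,E_r$ with $E_i^2=1$. Then
$(\sum c_iE_i)^2=|c|^2$, so $\sum c_iE_i$ is invertible for $c\ne0$. Hence
$\beta(a,b)_i=\langle a,E_ib\rangle$ has the required property.

Define $Z_\beta$ and $Z_\beta^\R$ as before, with $a$, $b\in\R^n$ and the
equation $\mu(z)=\beta(a,b)$. The argument of
Section~\ref{sec-decomposition} shows that $Z_\beta$ is a compact orientable
smooth manifold and that $A=\{a=0\}$ is the join $T*S^{n-1}$. In particular,
there are free orbits, and $H_T^*(A)\cong R\oplus\m[n-1]$.

The kernels of the maps $\beta(a,\cdot)$ for $|a|=1$ form a vector bundle $B$
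of rank $n-r$ over $S^{n-1}$. It is stably trivial, hence orientable. For
given $a\in S^{n-1}$ and $z$, orthogonal projection maps the solutions $b$ of
$\beta(a,b)=\mu(z)$ bijectively onto the kernel of $\beta(a,\cdot)$. Thus
$Z_\beta\setminus A\cong B\times\C^{r+1}$, and the Thom isomorphism gives
\begin{equation}
  H_T^*(Z_\beta,A)\cong R[n+r+2]\oplus R[2n+r+1].
\end{equation}
So $\rho$ is surjective in degree $n+1$, where the $m_i$ lie, and injective in
degree $n+3$, where their relations lie. As before, it has a section.

In the real case the relative term is $R[n+1]\oplus R[2n]$, and the $m_i$ have
degree $n\ge2$. Section~\ref{sec-real} applies with these degrees. We have
proved the following.

\begin{theorem}
  For any $r\ge2$ and any $\beta$ as above, $Z_\beta$ and $Z_\beta^\R$ are
  compact orientable manifolds of dimensions $2n+r+1$ and $2n$ with effective
  smooth actions of $T=(S^1)^{r+1}$ and $G=\{\pm1\}^{r+1}$. If $k$ is $\Z$ or
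  a field, then
  \begin{align}
    H_T^*(Z_\beta;k)&\cong R\oplus\m[n-1]\oplus R[n+r+2]\oplus R[2n+r+1],\\
    H_G^*(Z_\beta^\R;\F_2)&\cong R\oplus\m[n-1]\oplus R[n+1]\oplus R[2n].
  \end{align}
  These modules are torsion-free and not free.
\end{theorem}

\end{document}
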